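\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Singularity formation for the p-system]{Singularity formation for the p-system without density decay estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chen, Pan and Zhu states that the one-dimensional isentropic Euler equations, with $C^1$ data of any size away from vacuum, have a global classical solution exactly when the data contain no compression. Earlier proofs of blowup estimate how fast the density can decay in time. We show that no such estimate is needed. On a characteristic issuing from a point of compression, the density has a positive lower bound independent of time, and this follows from the intermediate value theorem. Together with one integrated form of Lax's formula, this gives a short proof of both directions of the theorem for all $\gamma>1$ at once. The same proof covers general convex pressure laws, with no condition on the third derivative of the pressure.
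\end{abstract}

\maketitle

\section{Introduction}

In Lagrangian coordinates, the isentropic motion of a gas in one space dimension is described by the p-system
\begin{equation}\label{cp}
\begin{cases}
\tau_t-u_x=0,\\
u_t+p_x=0,\qquad p=K\tau^{-\gamma},\\
\tau(x,0)=\tau_0(x),\quad u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $\tau=1/\rho>0$ is the specific volume, $u$ is the velocity, and $K>0$, $\gamma>1$ are constants.

Lax \cite{Lax} showed that, for a system with two unknowns, a weighted derivative of each Riemann invariant solves a Riccati equation along characteristics. Compression therefore leads to blowup if the coefficient of that equation stays away from zero. For \eqref{cp} the coefficient is a multiple of $\rho^{(3-\gamma)/4}$, so his argument applies when the data are small or $\gamma\ge3$. For large data, $\inf_x\rho(x,t)$ may tend to zero as $t\to\infty$ \cite[Section 82]{CF}. This is the obstacle in the physical range $1<\gamma<3$.

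Chen, Pan and Zhu overcame it in their main theorem \cite[Theorem 2.3]{CPZ}: for every $\gamma>1$, a global classical solution exists if and only if both Riemann invariants are initially nondecreasing. To prove blowup when $1<\gamma<3$, they bound the gradient variables of both families from above and integrate the mass equation. The result is $\rho\ge C(1+t)^{-4/(3-\gamma)}$, which is just enough to make the time integral of the Riccati coefficient diverge. For global existence they quote a density bound that Lin \cite{Lin} obtained by a polygonal scheme. The optimal rate $(1+t)^{-1}$ was then reached for general data in \cite{CPZ2} and, through an invariant domain for the gradients, by G.~Chen \cite{Chen}. Chen's argument gives the shortest earlier route to the theorem that we know. In \cite{CCZ} the decay estimate is avoided on characteristics that escape to spatial infinity, but is still used on the others.

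The purpose of this paper is to prove the theorem without any estimate on the rate of decay. The density is needed only on the one characteristic where blowup is sought, and there it does not tend to zero. To see why, let $s$ and $r$ be the Riemann invariants, so that $s-r>0$ is a multiple of a positive power of $\rho$. Suppose that two nearby forward characteristics carry the values $s_1>s_2$, from left to right. A backward characteristic arriving from the right must cross the second before it reaches the first. It therefore carries a value $r<s_2$, and $s-r>s_1-s_2$ when it reaches the first. This is Lemma \ref{key}. It involves no gradient estimate and no property of the exponent $\gamma$.

We have not found Lemma \ref{key} in the literature. A related step occurs in \cite{SY}, where, for small data decaying at infinity, the Riccati coefficient is bounded on one characteristic by tracing the other invariant back to the data. Our remaining ingredients are known in other forms. Lemma \ref{formula} is Lax's Riccati equation, integrated by means of the Jacobian of the characteristic flow, which is a standard device. The gradient bound that gives global existence is the one in \cite{Chen}. We read it off from Lemma \ref{formula} in one inequality, in place of the invariant domain argument, because that lemma exhibits $s_x$ as an average. A discrete averaging property of this kind appears in \cite{CPZ2}, following \cite{Lin}.

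Section 2 contains the proof, which quotes only the classical local existence and uniqueness theorem. General pressure laws are treated in the appendix. The separate results of \cite{CPZ} on non-isentropic flow are not considered here.

\section{Singularity formation for p-system}

We derive Lax's formula in Subsection \ref{s21} and prove the theorem in Subsection \ref{s22}. The hypothesis on the data is that of \cite{CPZ}.

\begin{assumption}\label{data}
The functions $\tau_0,u_0$ belong to $C^1(\R)$, with
$\|(\tau_0,u_0)\|_{C^1}\le M_1$ and $\tau_0\ge M_2$ for some constants $M_1,M_2>0$.
\end{assumption}

A \emph{classical solution} on $[0,T)$ is a $C^1$ solution for which $\tau,1/\tau,u,\tau_x,u_x$ are bounded on $\R\times[0,T']$ for each $T'<T$. (Subsection \ref{s23} shows that the theorem is unchanged if these bounds are not required.) The local theory \cite{Douglis}, \cite[Chapter 1, Theorem 4.1]{LY} states that, under Assumption \ref{data}, there is a unique classical solution on a time interval whose length depends only on $M_1$, $M_2$ and the pressure law. We write $[0,T_*)$ for the maximal interval of existence.

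\subsection{Lax's formula}\label{s21}
Put $\kappa=(\gamma+1)/4$ and
\[
c=\sqrt{-p_\tau}=\sqrt{K\gamma}\,\tau^{-2\kappa},\qquad
\eta=\int_\tau^\infty c\,d\tau=\frac{2\sqrt{K\gamma}}{\gamma-1}\,\tau^{-\frac{\gamma-1}{2}}>0 .
\]
The Riemann invariants are $s=u+\eta$ and $r=u-\eta$, with initial values $s_0$ and $r_0$. Thus $s_x=u_x-c\tau_x$ and $r_x=u_x+c\tau_x$. With $\partial_\pm=\partial_t\pm c\,\partial_x$, the equations \eqref{cp} give
\begin{equation}\label{basic}
\partial_+s=0,\qquad \partial_-r=0,\qquad
\partial_+\tau=r_x,\qquad c_x=\frac{\kappa}{\tau}\,(s_x-r_x).
\end{equation}
Forward and backward characteristics are the solutions of $dx/dt=c$ and $dx/dt=-c$. The forward one starting at $(a,0)$ is denoted by $x^+(t;a)$. The reflection $(\tau,u)(x,t)\mapsto(\tau,-u)(-x,t)$ preserves the equations and exchanges $s_x$ with $r_x$, so it is enough to study the forward family.

By \eqref{basic}, $s$ and $r$ keep their initial ranges. Hence $u$ and $\eta$ are bounded independently of time, and
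\begin{equation}\label{taumin}
\tau\ge\tau_{\min}>0,\qquad\text{where}\quad 2\eta(\tau_{\min})=\sup s_0-\inf r_0 .
\end{equation}
The usual continuation criterion follows:
\begin{equation}\label{cont}
T_*<\infty\quad\Longrightarrow\quad \sup_{\R\times[0,T_*)}\big(|s_x|+|r_x|\big)=\infty .
\end{equation}
Indeed, suppose that $T_*$ and this supremum are both finite. Then $\tau_t=u_x=(s_x+r_x)/2$ is bounded, hence so are $\tau$ and $\tau_x=(r_x-s_x)/(2c)$. Assumption \ref{data} thus holds with fixed constants at all times $t<T_*$, and the local theory continues the solution past $T_*$, a contradiction.

\begin{lemma}\label{formula}
Fix $a\in\R$. Along $x^+(t;a)$, let $w=\kappa\,\tau^{\kappa-1}/\tau_0(a)^{\kappa}>0$. Then, for $0\le t<T_*$,
\begin{equation}\label{pos}
1+s_0'(a)\int_0^t w\,d\sigma>0
\end{equation}
and
\begin{equation}\label{mean}
s_x=s_0'(a)\,\frac{1+\int_0^t w\,r_x\,d\sigma}{1+s_0'(a)\int_0^t w\,d\sigma}\,,
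\end{equation}
where all functions are evaluated on this characteristic.
\end{lemma}

\begin{proof}
Let $J=\partial_a x^+=\exp\int_0^t c_x\,d\sigma$ and $E=(\tau/\tau_0(a))^\kappa$. Both are positive and equal to $1$ at $t=0$. Differentiating $s(x^+(t;a),t)=s_0(a)$ in $a$ gives $s_xJ=s_0'(a)$. By \eqref{basic},
\[
\frac{dE}{dt}=w\,r_x,\qquad
\frac{d(EJ)}{dt}=w\,r_xJ+w\,(s_x-r_x)J=w\,s_0'(a).
\]
So the left side of \eqref{pos} is $EJ$, and \eqref{mean} is the identity $s_x=s_0'(a)E/(EJ)$.
\end{proof}

No second derivative of the solution occurs in this computation, so it is valid as it stands for $C^1$ solutions.

\subsection{Global existence and blowup: $\gamma>1$}\label{s22}

\begin{theorem}[Chen--Pan--Zhu]\label{main}
Let $\gamma>1$ and let Assumption \ref{data} hold. Problem \eqref{cp} has a global classical solution, necessarily unique, if and only if
\begin{equation}\label{rare}
s_0'(x)\ge0\quad\text{and}\quad r_0'(x)\ge0\qquad\text{for all }x\in\R .
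\end{equation}
When \eqref{rare} fails, $(\tau_x,u_x)$ becomes unbounded in finite time.
\end{theorem}

The data are called \emph{compressive} at a point where one of the inequalities in \eqref{rare} fails. The key observation is that compression keeps its own characteristic away from vacuum.

\begin{lemma}\label{key}
Suppose that $a<b$ and
\begin{equation}\label{ab}
\max_{[a,b]}r_0\le s_0(b)<s_0(a).
\end{equation}
Then $2\eta\ge s_0(a)-s_0(b)$ along $x^+(t;a)$ for all $0\le t<T_*$.
\end{lemma}

\begin{proof}
Let $P=(x^+(t;a),t)$. Since $2\eta(P)=s_0(a)-r(P)$, we must show that $r(P)\le s_0(b)$. The backward characteristic through $P$ starts at a point $(z,0)$ with $z\ge a$. If $z\le b$, then $r(P)=r_0(z)\le s_0(b)$. If $z>b$, this curve is to the right of $x^+(\cdot\,;b)$ at time $0$. It is to the left at time $t$, because $x^+(t;a)<x^+(t;b)$. The two curves therefore meet at some point $Q$, and
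\[
r(P)=r(Q)<s(Q)=s_0(b).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\textbf{1) Sufficiency.} Assume \eqref{rare}. The characteristic flows preserve order, so $s$ and $r$ remain nondecreasing in $x$, that is, $s_x,r_x\ge0$. Fix $T<T_*$ and put
\[
M=\sup_{\R}\max\{s_0',r_0'\},\qquad
\mu=\sup_{\R\times[0,T]}\max\{s_x,r_x\},
\]
so that $M\le\mu<\infty$. On this strip $\tau$ and $1/\tau$ are bounded, so $w\le L$ for some constant $L$ independent of $a$. At every point of the strip, \eqref{mean} gives
\[
\mu-s_x=\frac{\mu-s_0'(a)+s_0'(a)\int_0^t w\,(\mu-r_x)\,d\sigma}{1+s_0'(a)\int_0^t w\,d\sigma}
\ \ge\ \frac{\mu-M}{1+MLT}\,.
\]
By reflection, $\mu-r_x$ has the same lower bound. By the definition of $\mu$, this bound cannot be positive, so $\mu=M$. As $T$ was arbitrary, $0\le s_x,r_x\le M$ on $\R\times[0,T_*)$, and \eqref{cont} gives $T_*=\infty$.

\smallskip
\textbf{2) Necessity.} Assume that \eqref{rare} fails. By reflection we may suppose that $s_0'(a)<0$ for some $a$. Since $r_0(a)<s_0(a)$, condition \eqref{ab} holds for $b>a$ close to $a$. By Lemma \ref{key} and \eqref{taumin}, $\tau$ stays in a fixed compact subset of $(0,\infty)$ along $x^+(t;a)$. Hence $w\ge w_*$ on this curve for some constant $w_*>0$, and \eqref{pos} gives
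\begin{equation}\label{life}
T_*\le\frac{1}{w_*\,|s_0'(a)|}<\infty .
\end{equation}
Since $c$ is bounded, \eqref{cont} shows that $(\tau_x,u_x)$ is unbounded on $\R\times[0,T_*)$.
\end{proof}

\subsection{Further discussion}\label{s23}

We add two complements to the theorem.

\smallskip
\emph{The life-span.} For $1<\gamma\le3$, the weight $w$ is a nondecreasing function of $\eta$. Lemma \ref{key} then turns \eqref{life} into
\[
T_*\le\frac{4\,\tau_0(a)}{(\gamma+1)\,|s_0'(a)|}
\left(\frac{s_0(a)-r_0(a)}{s_0(a)-s_0(b)}\right)^{\frac{3-\gamma}{2(\gamma-1)}}
\]
whenever $s_0'(a)<0$ and \eqref{ab} holds. Only the data on $[a,b]$ appear in this bound. Rarefaction waves coming from elsewhere, however strong, cannot delay the singularity beyond this time.

\smallskip
\emph{The class of solutions.} Nonexistence and uniqueness in Theorem \ref{main} hold among all $C^1$ solutions with $\tau>0$, with no bounds assumed as $|x|\to\infty$. Given such a solution and a point $(x_0,t_0)$ of its domain, put $\bar c=c(\tau_{\min})$ and
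\[
D=\{(x,t):\ 0\le t\le t_0,\ |x-x_0|\le3\bar c\,(t_0-t)\}.
\]
If $c$ reached $2\bar c$ in $D$, take an earliest point where it does. Both characteristics through that point, traced down to $t=0$, remain in $D$. So \eqref{taumin} holds at that point and $c\le\bar c$ there, a contradiction.

Thus $c<2\bar c$ everywhere, and characteristics exist as long as the solution does. This is all that the proofs of \eqref{taumin}, of the two lemmas and of \eqref{life} require. Finally, two such solutions with the same data satisfy
\[
\partial_+(s-\tilde s)=(\tilde c-c)\,\tilde s_x,\qquad
\partial_-(r-\tilde r)=(c-\tilde c)\,\tilde r_x .
\]
On the compact set $D$ the right sides are bounded in absolute value by $C(|s-\tilde s|+|r-\tilde r|)$, so the solutions agree by Gronwall's inequality.

\appendix
\section{p-system with general pressure law}

The power law played no essential role above. Replace it in \eqref{cp} by any $p\in C^2(0,\infty)$ such that
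\begin{equation}\label{gp}
p_\tau<0,\qquad p_{\tau\tau}>0,\qquad \int_0^1\sqrt{-p_\tau}\,d\tau=\infty .
\end{equation}
Let $c=\sqrt{-p_\tau}$. Take $\eta=\int_\tau^\infty c\,d\tau$ if this integral converges, and $\eta=\int_\tau^1c\,d\tau$ otherwise. As before, $s=u+\eta$ and $r=u-\eta$.

\begin{theorem}\label{general}
Under Assumption \ref{data}, the conclusions of Theorem \ref{main} hold for every pressure law satisfying \eqref{gp}.
\end{theorem}

\begin{remark}
The corresponding theorem in the appendix of \cite{CPZ} requires, among other things, that $p\in C^3$ and $(5+A)p_{\tau\tau}^2\ge4p_\tau p_{\tau\tau\tau}$ for some constant $A$. That condition serves to compare the Riccati coefficient with the decay rate of the density, and it is a real restriction. For example, let $p_{\tau\tau}=\tau^{-4}(2+\sin\tau)$, with $p$ and $p_\tau$ vanishing at infinity. Then \eqref{gp} holds, but at odd multiples of $\pi$ we have $p_{\tau\tau}^2=4\tau^{-8}$ and $p_\tau p_{\tau\tau\tau}\ge\tau^{-7}/3$.
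\end{remark}

\begin{proof}[Proof of Theorem \ref{general}]
The diagonal system for $(s,r)$ has $C^1$ coefficients, so the local theory applies. The last condition in \eqref{gp} gives \eqref{taumin}, and \eqref{cont} follows as before. The identities \eqref{basic} hold with $\kappa/\tau$ replaced by $k(\tau)=-c_\tau/(2c)$, which is positive and continuous. Lemma \ref{formula} holds, with the same proof, for
\[
E=\sqrt{c(\tau_0(a))/c(\tau)},\qquad w=k(\tau)E .
\]
The proof of sufficiency is then unchanged.

For necessity we need only confine $\tau$ to a compact subset of $(0,\infty)$ along $x^+(t;a)$. If $\int_1^\infty c\,d\tau<\infty$, then $\eta>0$ and $\eta\to0$ as $\tau\to\infty$, so Lemma \ref{key} does this as before. Otherwise $\eta$ is a homeomorphism of $(0,\infty)$ onto $\R$, and the uniform bound on $s-r=2\eta$ suffices.
\end{proof}

\end{document}
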